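\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\C\mathrm{P}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bsigma}{{\boldsymbol{\sigma}}}
\newcommand{\bdelta}{{\boldsymbol{\delta}}}
\newcommand{\lochom}{\mathrm{C}}
\newcommand{\action}{\mathcal{A}}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
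\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Periodic points on weighted projective spaces]
{A short proof of the homological Hofer--Zehnder conjecture
on weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Allais, due to Shelukhin in the
unweighted case: a Hamiltonian diffeomorphism of a weighted projective
space has infinitely many periodic points as soon as its homology count
of fixed points exceeds the sum of the weights. Degenerate fixed points,
positive characteristic and the conclusions on periods are all covered.
The proof estimates one integer attached to a sublevel set of a generating
function. It needs no barcodes, spectral invariants, product structures or
duality.
\end{abstract}

\maketitle

\section{Introduction}

This note is about periodic points of Hamiltonian diffeomorphisms of
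weighted projective spaces. Fix positive integers $\bq=(q_0,\ldots,q_d)$,
numbered so that $q_0$ is the largest, and put $|\bq|:=q_0+\cdots+q_d$.
The circle $S^1=\R/\Z$ acts on $E:=\C^{d+1}$ by
\[
  \rho(t):=\diag(e^{2i\pi q_0t},\ldots,e^{2i\pi q_dt}),
\]
and the symplectic orbifold $\CP(\bq)$ is the quotient of the ellipsoid
$\sum_j q_j|z_j|^2=1$ by this action. A Hamiltonian isotopy of $\CP(\bq)$
from the identity to $\varphi$ lifts to a Hamiltonian isotopy of
$E\setminus0$ that commutes with $\rho$ and with positive dilations. Let
$\Phi$ be its endpoint. A point $[z]$ is fixed by $\varphi$ exactly when
\begin{equation}\label{eq:action}
  \Phi(z)=\rho(t)z
\end{equation}
for some $t\in\R$. These numbers $t$ are the \emph{action values} of
$[z]$. They form a coset of $\frac1m\Z$, where $m$ is the order of the
isotropy group of $z$. Each isolated fixed point has a local homology group
for each of its action values. The \emph{homology count} $N(\varphi;\F)$ is
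the total dimension over a field $\F$ of those groups whose action value
lies in $[0,1)$. We recall its definition in Section~\ref{se:gf}.

Franks \cite{Fra92} proved that a Hamiltonian diffeomorphism of $\CP^1$
with more than two fixed points has infinitely many periodic points, and
Hofer and Zehnder \cite[p.~263]{HZ94} conjectured an analogue in higher
dimensions. Shelukhin \cite{She22} established a homological form of the
conjecture for a class of manifolds that contains $\CP^d$; see \cite{AL,BX}
for larger classes. \c{C}ineli, Ginzburg and G\"urel \cite{CGG20} found a
simpler Floer-theoretic proof of a weaker statement. Allais reproved the
case of $\CP^d$ with generating functions \cite{All20} and then treated all
weights.

\begin{thm}[{Allais \cite{All23}}]\label{thm:main}
Let $\F$ be a field whose characteristic is $0$ or divides none of the
$q_j$. Let $\varphi$ be a Hamiltonian diffeomorphism of $\CP(\bq)$ with
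$N(\varphi;\F)>|\bq|$. Then $\varphi$ has infinitely many periodic points.
More precisely, suppose that $\fix(\varphi)$ is finite.
\begin{enumerate}[\upshape(i)]
\item If $\F$ has characteristic $0$, then for every large enough prime
$p$ some $p$-periodic point of $\varphi$ is not fixed.
\item If $\F$ has characteristic $p>0$, then infinitely many periodic
points of $\varphi$ have their period in $\{p^k\mid k\in\N\}$.
\end{enumerate}
\end{thm}

Our purpose is to give a shorter proof. We work with generating functions
$F_t$ for equation \eqref{eq:action} that have the explicit form
\[
  F_t=G+\sum_{j=0}^d\cot(\pi q_jt)\,|x_j|^2 ,
\]
where the $x_j$ are linear forms and $G$ does not depend on $t$. This
family is exactly $1$-periodic, and it has $|\bq|$ poles per period, counted
with multiplicity. The set $\{F_t\le0\}$ lies in a weighted projective
space, whose cohomology is generated by a class $u$ of degree $2$. Let
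$T(t)$ be the cohomology of $\{F_t\le 0\}$ modulo the span of the powers of
$u$. We call $\dim T(t)$ the \emph{excess}. The theorem follows from three
estimates.
\begin{enumerate}[(A)]
\item If $N(\varphi;\F)>|\bq|$, the excess is positive on some interval.
This is a count of the poles.
\item In characteristic $p$, the excess of $\varphi^k$ then grows at least
linearly in $k=p^j$, uniformly in $t$. This is the Smith inequality.
\item For some $t$, the excess of $\varphi^k$ is at most
$2(d+1)N(\varphi^k;\F)$. Indeed, $T(t)$ is killed by $u^{2(d+1)}$, and a
straight-line homotopy shows that it has at most $N(\varphi^k;\F)$
generators.
\end{enumerate}
If no new periodic points appear, $N(\varphi^k;\F)$ stays bounded, and (B)
contradicts (C).

Playing Smith theory against a uniform bound is Shelukhin's strategy
\cite{She22}. The cyclic action in (B) and its fixed projective subspaces
are those of \cite{All20,All23}, where the argument follows Shelukhin's
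appendix to \cite{All20}. The generating functions are a twisted form of
those of Chaperon \cite{Cha84}, as used in \cite{All20,All23}, and (A) is
close to the index counts of Givental \cite{Giv90} and Th\'eret
\cite{The98}. The bound on $N(\varphi^k;\F)$ is the usual Gromoll--Meyer
argument \cite{GM69,GG10,All20}.

The simplification comes from the periodic family and from (C), which
replaces the bound on the length of bars. Together they remove the homology
projective join, the Thom isomorphism for orbibundles, the two composition
products, the direct limits, the periodicity isomorphism, Poincar\'e
duality, the spectral invariants and the barcodes of \cite{All20,All23}.
The prime $2$ also needs no separate treatment. The ingredients of (C) have
precedents. Comparing a map with its inverse underlies the
Entov--Polterovich bound on the spectral norm \cite{EP03}. Comparing a
composition with a direct sum along a subspace of bounded codimension is
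how one proves that Givental's nonlinear Maslov index is a quasimorphism
\cite{Giv90,BS,GKPS}. The straight-line homotopy plays the part of the
vanishing of symplectic homology in \cite{CGG24}. No result of these
symplectic works is needed below: we rely only on classical algebraic
topology and Morse theory.

\subsection*{Organization of the paper}
Section~\ref{se:prelim} contains three lemmas on sublevel sets and
introduces the functions $F_t$. Estimates (A) and (C) are proved in
Section~\ref{se:excess}. Section~\ref{se:smith} deals with iteration and
gives (B). Section~\ref{se:proof} concludes. Appendix~\ref{se:local}
collects the routine facts on local homology, including the check that the
functions $F_t$ compute the count of \cite{All23}.

\section{Preliminaries}\label{se:prelim}

\subsection{Sublevel sets of conical functions}

Coefficients are always in a field $\F$ as in Theorem~\ref{thm:main}, and
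$R:=H^*(BS^1)=\F[u]$. The dimension of a graded vector space is its total
dimension. The sublevel sets we meet are Euclidean neighborhood retracts,
so their singular and \v{C}ech cohomologies agree.

Let $V$ be a Hermitian space with a unitary circle action, still denoted by
$\rho$, whose weights are among the $q_j$. We write $\la\cdot,\cdot\ra$ for
the real inner product and put
$\PP(V):=(V\setminus0)/(\R_+^*\times S^1)$. The order of the isotropy group
of a non-zero vector divides a weight, so it is invertible in $\F$. The
cohomology of a subset of $\PP(V)$ is therefore the Borel equivariant
cohomology of its preimage in the unit sphere, or in $V\setminus0$. In
particular it is an $R$-module, and
$H^*(\PP(V))=R/(u^{\dim_\C V})$.

A function $F:V\to\R$ is \emph{conical} if it is $S^1$-invariant and
positively $2$-homogeneous, with Lipschitz gradient. We set
\[
  Z(F):=\{F\le0\}\subset\PP(V).
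\]
We call $F$ \emph{regular} if the origin is its only critical point. By
Euler's identity, $0$ is then a regular value of $F$ on the unit sphere. So
$Z(F)$ is a compact orbifold with boundary, homotopy equivalent to its
interior $\{F<0\}$. For regular $F$, let $R\cdot1\subset H^*(Z(F))$ be the
span of the powers of $u$, and define
\[
  \ell(F):=\dim R\cdot1,\qquad
  T(F):=H^*(Z(F))/R\cdot1,\qquad
  \tau(F):=\dim T(F).
\]
Thus $\ell$ is the Fadell--Rabinowitz index \cite{FR78} and $\tau$ is the
excess.

\begin{lem}\label{lem:isotopy}
Let $(F_s)_{s\in[0,1]}$ be a smooth path of regular functions in a
finite-dimensional space of conical functions. Then $\ell(F_0)=\ell(F_1)$
and $T(F_0)\simeq T(F_1)$. If $\partial_sF_s\le0$, the inclusion
$Z(F_0)\subset Z(F_1)$ is a homotopy equivalence.
\end{lem}

\begin{proof}
The vector field $-\partial_sF_s\,\nabla F_s/|\nabla F_s|^2$ on
$V\setminus0$ is locally Lipschitz, equivariant and $1$-homogeneous. Its
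flow $h_s$ satisfies $F_s\circ h_s=F_0$, so it carries $Z(F_0)$ onto
$Z(F_s)$. If $\partial_sF_s\le0$, it is a homotopy inside $Z(F_1)$ from the
inclusion to a homeomorphism.
\end{proof}

\begin{lem}\label{lem:subspace}
Let $F,F'$ be regular functions on $V$, and let $W\subset V$ be an
invariant subspace of complex codimension $m$.
\begin{enumerate}[\upshape(i)]
\item If $F'\le F$ on $W$, then $\ell(F)\le\ell(F')+m$.
\item If $F'=F$ on $W$ and $T(F')=0$, then $u^{2m}T(F)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the subsets $X:=\{F<0\}$, $X':=\{F'<0\}$ and $P:=\PP(W)$ of
$\PP(V)$. The complement of $P$ deformation retracts onto $\PP(W^\perp)$, so
$u^m$ comes from a class $\kappa\in H^*(\PP(V),\PP(V)\setminus P)$. In both
cases $X$ is covered by the open sets $X\cap X'$ and $X\setminus P$. The
relative cup product then shows that
\begin{equation}\label{eq:LS}
  \text{$u^m$ kills every class of $H^*(X)$ that vanishes on $X\cap X'$.}
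\end{equation}
Applying \eqref{eq:LS} to $u^{\ell(F')}$ gives (i).

In case (ii) we have $X\cap P=X'\cap P$, so excision gives
\[
  H^*(X,X\setminus P)\simeq H^*(X\cap X',(X\cap X')\setminus P)
  \simeq H^*(X',X'\setminus P).
\]
Let $\alpha\in H^*(X)$. Transporting $\kappa\alpha$ along these
isomorphisms, we see that $u^m\alpha$ agrees on $X\cap X'$ with a class of
$X'$. As $T(F')=0$, this class is given by some $r\in R$. By \eqref{eq:LS},
$u^{2m}\alpha=u^mr$ lies in $R\cdot1$.
\end{proof}

\begin{lem}\label{lem:sum}
If $F$ and $F'$ are regular functions on $V$ and $V'$, then the $R$-module
$T(F)$ embeds in $T(F\oplus F')$.
\end{lem}

\begin{proof}
We ignore degrees. This time let $X:=\{F<0\}$ denote the open cone in $V$,
and put $M(F):=H^*_{S^1}(V,X)$. The exact sequence of the pair reads
\[
  0\to T(F)\to M(F)\to u^{\ell(F)}R\to0 .
\]
Hence $M(F)\simeq T(F)\oplus R$, and $T(F)$ is the torsion submodule of
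$M(F)$. It suffices to embed $M(F)$ in $M(F\oplus F')$.

Let $X':=\{F'<0\}$ and $Y:=\{F\oplus F'<0\}$. Then
\[
  X\times X'\subset Y\subset(X\times V')\cup(V\times X').
\]
Shrinking the second coordinate deformation retracts both
$Y\cap(X\times V')$ and $X\times V'$ onto $X\times0$. The same holds with
the factors exchanged. By Mayer--Vietoris, the second inclusion above is an
isomorphism in equivariant cohomology. So $M(F\oplus F')$ is the
equivariant cohomology of the product pair $(V,X)\times(V',X')$ for the
diagonal circle.

For the torus $S^1\times S^1$, the equivariant cohomology of this pair is
$M(F)\otimes_\F M(F')$, by the K\"unneth formula. The Borel construction
for the diagonal is a circle bundle over that for the torus, with Euler
class $u\otimes1-1\otimes u$. Its Gysin sequence embeds the cokernel of
this class, which is $M(F)\otimes_RM(F')$, in $M(F\oplus F')$. Since $R$ is
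a direct summand of $M(F')$, the lemma follows.
\end{proof}

\subsection{Twisted generating functions}\label{se:gf}

Let $f:E\to\R$ be conical and smooth away from $0$, and suppose that
$\nabla f$ has Lipschitz constant less than $2$. Then
\[
  \sigma:\ w-\tfrac i2\nabla f(w)\longmapsto w+\tfrac i2\nabla f(w)
\]
defines a homeomorphism of $E$ and a diffeomorphism of $E\setminus0$. We
call such a map \emph{small}. Its inverse is the small map given by $-f$.
The rotations $\rho(s)$ with $s$ close to $0$ are small, with $f$
quadratic. As is well known, every sufficiently short step of the lifted
isotopy is small.

Let $\bsigma=(\sigma_1,\ldots,\sigma_L)$ be a tuple of small maps, given by
$f_1,\ldots,f_L$, and let
$\Phi_\bsigma:=\sigma_L\circ\cdots\circ\sigma_1$. The set
$\fix(\bsigma)\subset\CP(\bq)$ and the action values of $\bsigma$ are
defined by equation \eqref{eq:action} for $\Phi_\bsigma$. Given $t\in\R$
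and $z=(z_1,\ldots,z_L)\in V:=E^L$, put
\[
  z_{L+1}:=\rho(t)z_1,\qquad U_tz:=(z_2,\ldots,z_{L+1}),\qquad
  w:=\tfrac12(z+U_tz).
\]
The map $U_t$ is unitary, and $z\mapsto w$ is invertible unless $(-1)^L$ is
an eigenvalue of $\rho(t)$. When it is invertible, we define a conical
function \emph{of the variable $w$} by
\[
  F_{\bsigma,t}(w):=\sum_{l=1}^L\big(f_l(w_l)+\la z_l,iw_l\ra\big).
\]
For odd $L$, it is defined at $t=0$. For even $L$, it is defined outside
the set of \emph{poles} $\Pi:=\bigcup_j\frac1{q_j}\Z$. Clearly
$F_{\bsigma,t+1}=F_{\bsigma,t}$.

\begin{lem}\label{lem:gf}
Suppose that $F_{\bsigma,t}$ is defined.
\begin{enumerate}[\upshape(i)]
\item One has
\begin{equation}\label{eq:grad}
  \nabla_{w_l}F_{\bsigma,t}=\nabla f_l(w_l)-i(z_l-z_{l+1}),
\end{equation}
and this vanishes if and only if $z_{l+1}=\sigma_l(z_l)$. Thus
$w\mapsto z_1$ is a bijection from the critical points to the solutions of
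$\Phi_\bsigma(z_1)=\rho(t)z_1$.
\item Near a non-zero critical point, $F_{\bsigma,t}$ is smooth. The kernel
of its Hessian there is isomorphic to
$\ker(\ud(\rho(-t)\Phi_\bsigma)(z_1)-1)$.
\item Let $x=(x_0,\ldots,x_d):=\sum_l(-1)^{l+1}w_l$. Then $x\neq0$ at
non-zero critical points. For even $L$,
\begin{equation}\label{eq:cot}
  F_{\bsigma,t}(w)=G(w)+\sum_{j=0}^d\cot(\pi q_jt)\,|x_j|^2,
\end{equation}
with $G$ independent of $t$. For odd $L$, the same holds with $-\tan$ in
place of $\cot$.
\end{enumerate}
\end{lem}

\begin{proof}
The Cayley transform $w\mapsto i(U_tz-z)$ of $U_t$ is self-adjoint, and
$\la z,iw\ra=\frac12\la i(U_tz-z),w\ra$. This proves \eqref{eq:grad}. The
rest of (i) is the definition of $\sigma_l$.

At a non-zero critical point all the $z_l=w_l-\frac i2\nabla f_l(w_l)$ are
non-zero, and hence so are the $w_l$. Linearizing (i) now gives (ii).

For (iii), note that $x=\frac12(z_1-(-1)^Lz_{L+1})$ is an invertible linear
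function of $z_1$. Put $y:=\frac12(z_1+(-1)^Lz_{L+1})$. Since $z_1=x+y$ and
$z_{l+1}=2w_l-z_l$, the vector $z_l-(-1)^{l+1}y$ is a function of $w$ that
does not depend on $t$. Hence $F_{\bsigma,t}-\la y,ix\ra$ does not depend
on $t$. Finally, $y_j=i\cot(\pi q_jt)x_j$ for even $L$, and
$y_j=-i\tan(\pi q_jt)x_j$ for odd $L$.
\end{proof}

The \emph{local homology} of a conical function $F$ at the class
$\zeta\in\PP(V)$ of a non-zero critical point is
\[
  \lochom_*(F;\zeta):=H_*(Z(F),Z(F)\setminus\zeta).
\]
The homology count is defined in \cite{All23} as follows. Cut the lifted
isotopy into an odd number of small steps, forming a tuple $\bsigma_0$. For
each action value $t\in[0,1)$, take a tuple $\bdelta_t$ made of an even
number of small rotations with product $\rho(-t)$. The generating function
used in \cite{All23} is $F_{(\bsigma_0,\bdelta_t),0}$, written in the
variable $z$, and
\begin{equation}\label{eq:N}
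  N(\varphi;\F):=\sum_{t\in[0,1)}\ \sum_{\zeta}
  \dim\lochom_*(F_{(\bsigma_0,\bdelta_t),0};\zeta),
\end{equation}
where $\zeta$ runs over the classes of non-zero critical points. We prove
Theorem~\ref{thm:main} for every choice of isotopy and of tuples.

\section{The excess of the generating functions}\label{se:excess}

From now on, a tuple $\bsigma$ is called \emph{tame} if its length is even,
$\fix(\bsigma)$ is finite and all its action values are irrational. In
particular, no action value is a pole. A real number is \emph{regular} for
$\bsigma$ if it is neither a pole nor an action value. The non-regular
numbers form a discrete $1$-periodic set.

In this section $\bsigma$ is tame. We write $F_t:=F_{\bsigma,t}$ and
$Z_t:=Z(F_t)$. For regular $t$ the function $F_t$ is regular, and we denote
its invariants by $\ell(t)$, $T(t)$ and $\tau(t)=\tau(\bsigma,t)$. They are
$1$-periodic, and they are locally constant by Lemma~\ref{lem:isotopy}. By
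\eqref{eq:cot}, the sets $Z_t$ increase between consecutive poles.

\subsection{Non-vanishing of the excess}

For an action value $c$, put $\nu(c):=\sum_\zeta\dim\lochom_*(F_c;\zeta)$,
and let
\[
  N(\bsigma)=N(\bsigma;\F):=\sum_{c\in[0,1)}\nu(c).
\]
If $a<c<b$ and $c$ is the only non-regular number in $[a,b]$, Morse theory
(Lemma~\ref{lem:morse}) gives
\begin{equation}\label{eq:morse}
  \dim H^*(Z_b,Z_a)=\nu(c).
\end{equation}

\begin{prop}\label{prop:lower}
If $N(\bsigma)>|\bq|$, then $\tau(t)>0$ for some regular $t$.
\end{prop}

\begin{proof}
Suppose that $\tau$ vanishes identically. We follow $\ell$ through one
period. Let $a<c<b$, where $c$ is the only non-regular number in $[a,b]$.

If $c$ is an action value, the restriction $H^*(Z_b)\to H^*(Z_a)$ is onto,
since both spaces are spanned by the powers of $u$. So
$\ell(b)-\ell(a)=\nu(c)$ by \eqref{eq:morse}.

If $c$ is a pole, let $m_c$ be the number of indices $j$ with $q_jc\in\Z$.
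The corresponding $x_j$ vanish on a subspace of codimension $m_c$. On that
subspace $F_b\le F_a$, by \eqref{eq:cot}. So $\ell(b)-\ell(a)\ge-m_c$ by
Lemma~\ref{lem:subspace}(i).

Over one period the $m_c$ add up to $|\bq|$, and the jumps of $\ell$ add up
to $0$. Hence $N(\bsigma)\le|\bq|$.
\end{proof}

\subsection{An upper bound for the excess}

\begin{prop}\label{prop:upper}
There is a regular $a$ such that $\tau(a)\le2(d+1)N(\bsigma)$.
\end{prop}

Each $u^jT(a)/u^{j+1}T(a)$ is a quotient of $T(a)/uT(a)$. The proposition
therefore follows from the next two lemmas.

\begin{lem}\label{lem:nilpotent}
For every regular $t$, one has $u^{2(d+1)}T(t)=0$.
\end{lem}

\begin{proof}
Let $\bar\bsigma:=(\sigma_L^{-1},\ldots,\sigma_1^{-1})$. Choose $t'$ regular
for $\bar\bsigma$, with $t+t'\notin\Pi$. We compare two functions on
$V\oplus V$:
\[
  F:=F_{\bsigma,t}\oplus F_{\bar\bsigma,t'}
  \qquad\text{and}\qquad
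  F':=F_{(\bsigma,\bar\bsigma),t+t'} .
\]
The tuple $(\bsigma,\bar\bsigma)$ composes to the identity, whose set of
action values is $\Pi$. So $F'$ is regular. This remains true when all the
$f_l$ are multiplied by $s\in[0,1]$, because the composition is still the
identity. At $s=0$ we get a non-degenerate Hermitian form, whose sublevel
set deformation retracts onto a projective subspace. By
Lemma~\ref{lem:isotopy}, $T(F')=0$.

Let $z$ and $z'$ be the variables attached to the two summands of $F$. The
equation $z'_1=\rho(t)z_1$ defines an invariant subspace of codimension
$d+1$. On it we have $z_{L+1}=z_1'$ and $z'_{L+1}=\rho(t+t')z_1$, so the
concatenation $(z,z')$ is the variable attached to $F'$. Hence $F=F'$ on
this subspace. Lemma~\ref{lem:subspace}(ii) gives $u^{2(d+1)}T(F)=0$, and
$T(t)$ embeds in $T(F)$ by Lemma~\ref{lem:sum}.
\end{proof}

\begin{lem}\label{lem:generators}
There is a regular $a$ such that $\dim T(a)/uT(a)\le N(\bsigma)$.
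\end{lem}

\begin{proof}
We work in the interval $J:=(0,1/q_0)$, which contains no pole.

As a function of $(z,t)$, the gradient \eqref{eq:grad} is continuous on all
of $V\times\R$ and $1$-homogeneous in $z$. It is non-zero for $t=0$ and
$z\neq0$, because $0$ is not an action value. Since $|w|\le|z|$, there is
$\delta\in J$ such that
\begin{equation}\label{eq:uniform}
  |\nabla F_t(w)|>2\delta|w|\qquad\text{for $w\neq0$ and $0<t<\delta$.}
\end{equation}

Consider the open cone $\Omega:=\bigcup_{t\in J}\{F_t<0\}\subset V$. Letting
$t\to1/q_0$ in \eqref{eq:cot} shows that $\Omega$ contains $\{x_0\neq0\}$.
Fix $e\in V$ with $x_0(e)\neq0$. The open set
\[
  O:=\{w\in V\mid\text{the segment $[w,e]$ lies in $\Omega$}\}
\]
then contains $\Omega\cap\{x=0\}$. The compact sets
\[
  K_t:=\{w\in V\mid |w|=1,\ F_t(w)\le-\delta\}
\]
shrink as $t$ decreases to $0$. By \eqref{eq:cot}, their intersection lies
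in $\Omega\cap\{x=0\}$. So $K_a\subset O$ for some $a\in(0,\delta)$, and
$a$ is regular by \eqref{eq:uniform}. The union of the segments from $K_a$
to $e$ is compact, so it lies in $\{F_b<0\}$ for some regular
$b\in(a,1/q_0)$. After radial projection, these segments form a
non-equivariant homotopy from the inclusion
\[
  K_a\subset\{|w|=1,\ F_b\le0\}
\]
to a constant map.

It follows that every class of $H^*(Z_b)$ pulls back to a scalar multiple
of $1$ on $K_a$. By the Gysin sequence, the kernel of
$H^*(K_a/S^1)\to H^*(K_a)$ consists of the multiples of $u$. Moreover, the
inclusion of $K_a/S^1=Z(F_a+\delta|\cdot|^2)$ in $Z_a$ is a homotopy
equivalence, by \eqref{eq:uniform} and Lemma~\ref{lem:isotopy}. Hence the
image of $H^*(Z_b)\to H^*(Z_a)$ lies in $\F\cdot1+uH^*(Z_a)$, and
\[
  T(a)/uT(a)=H^*(Z_a)/(\F\cdot1+uH^*(Z_a))
\]
is a quotient of the cokernel of this map. The cokernel embeds in
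$H^*(Z_b,Z_a)$. By \eqref{eq:morse}, Lemma~\ref{lem:isotopy} and the exact
sequences of triples, this last space has dimension at most
$\sum_{a<c<b}\nu(c)\le N(\bsigma)$.
\end{proof}

\section{Smith inequality}\label{se:smith}

\subsection{The cyclic symmetry of an iterate}\label{se:cyclic}

Let $\bsigma$ have even length $L$, let $k$ be prime to all the weights,
and let $t\notin\Pi$. Denote by $\bsigma^k$ the $k$-fold concatenation of
$\bsigma$. The function $F_{\bsigma^k,t}$ on $V^k$ is invariant under the
unitary map $g:=U_t^L$, that is,
\[
  g(w^1,\ldots,w^k)=(w^2,\ldots,w^k,\rho(t)w^1).
\]
Since $g^k=\rho(t)$, the map $g$ generates an action of $\Z/k\Z$ on
$\PP(V^k)$.

Let $s\in\R/\Z$ be one of the $k$ solutions of $ks\equiv t\pmod 1$. It is
not a pole. The equivariant isometric embedding
\[
  \iota_s:V\to V^k,\qquad
  \iota_s(w):=k^{-1/2}\big(w,\rho(s)w,\ldots,\rho((k-1)s)w\big),
\]
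has image $V_s:=\ker(g-\rho(s))$ and satisfies $U_t\iota_s=\iota_sU_s$.
Therefore
\begin{equation}\label{eq:restrict}
  F_{\bsigma^k,t}\circ\iota_s=F_{\bsigma,s}.
\end{equation}

\begin{lem}\label{lem:fixed}
The fixed set of $\Z/k\Z$ in $\PP(V^k)$ is the disjoint union of the $k$
subspaces $\PP(V_s)$.
\end{lem}

\begin{proof}
A point $[w]$ is fixed if and only if $gw=\rho(s)w$ for some $s\in\R$. Let
$m$ be the order of the isotropy group of $w$. Then $s$ is determined
modulo $\frac1m\Z$, and $ks-t\in\frac1m\Z$. Multiplication by $k$ is a
bijection of $\frac1m\Z/\Z$, so exactly one choice of $s$ modulo $1$
satisfies $ks\equiv t\pmod1$.
\end{proof}

\subsection{Growth of the excess}

We use the Smith inequality in the following form
\cite[Chapter~III, \S7]{Bre72}. If a finite $p$-group $\Gamma$ acts on a
compact finite-dimensional pair $(X,Y)$, then in \v{C}ech cohomology
\[
  \dim H^*(X,Y;\F_p)\ge\dim H^*(X^\Gamma,Y^\Gamma;\F_p).
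\]

\begin{prop}\label{prop:smith}
Let $\F=\F_p$, let $k$ be a power of $p$, and let $t$ be regular for
$\bsigma^k$. Then the numbers $(t+r)/k$ are regular for $\bsigma$, and
\[
  \tau(\bsigma^k,t)\ge\sum_{r=0}^{k-1}\tau\Big(\bsigma,\frac{t+r}{k}\Big).
\]
\end{prop}

\begin{proof}
If $s$ is a pole or an action value of $\bsigma$, then $ks$ is a pole or an
action value of $\bsigma^k$. This proves the first claim.

For a regular function $F$ on $V$, the dimension of $H^*(Z(F))$ is
$\ell(F)+\tau(F)$. By the exact sequence of the pair, that of
$H^*(\PP(V),Z(F))$ is $\dim_\C V-\ell(F)+\tau(F)$. So
\[
  \dim H^*(Z(F))+\dim H^*(\PP(V),Z(F))=\dim_\C V+2\tau(F).
\]
Apply the Smith inequality to both terms on the left, for the function
$F_{\bsigma^k,t}$ on $V^k$. By Lemma~\ref{lem:fixed} and
\eqref{eq:restrict},
\[
  k\dim_\C V+2\tau(\bsigma^k,t)\ge
  \sum_{ks\equiv t}\big(\dim_\C V+2\tau(\bsigma,s)\big).\qedhere
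\]
\end{proof}

\subsection{The homology count of an iterate}

Let $\bsigma$ be tame. Let $\Lambda(\bsigma)$ be the finite set of
eigenvalues of the maps $\ud(\rho(-s)\Phi_\bsigma)(z)$, where $z\ne0$ and
$\Phi_\bsigma(z)=\rho(s)z$.

Suppose that $k$ is prime to the weights and that
$\fix(\bsigma^k)=\fix(\bsigma)$. The action values modulo $1$ of a fixed
point of order $m$ form a coset of $\frac1m\Z/\Z$, both for $\bsigma$ and
for $\bsigma^k$. So $s\mapsto ks$ is a bijection from the first coset to
the second. In particular $\bsigma^k$ is tame, and
\begin{equation}\label{eq:eigen}
  \Lambda(\bsigma^k)=\{\lambda^k\mid\lambda\in\Lambda(\bsigma)\}.
\end{equation}
We call $k$ \emph{admissible} for $\bsigma$ if, in addition to these two
assumptions, $\lambda^k\neq1$ for all
$\lambda\in\Lambda(\bsigma)\setminus\{1\}$.

\begin{prop}\label{prop:bounded}
There is a constant $B$, depending only on $\bsigma$, such that
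$N(\bsigma^k;\F)\le B$ for all admissible $k$ and all $\F$.
\end{prop}

\begin{proof}
By the bijection above, the critical points counted in $N(\bsigma^k)$ are
the $\iota_s(w)$, where $w$ is a critical point of $F_{\bsigma,s}$ counted
in $N(\bsigma)$. Fix one of them, and put $F':=F_{\bsigma^k,ks}$ and
$\Psi:=\ud(\rho(-s)\Phi_\bsigma)(z_1)$.

The function $F'$ is invariant under the isometry $\rho(-s)g$, whose fixed
space is $V_s$. So $\nabla F'$ is tangent to $V_s$ along $V_s$, and the
Hessian at $\iota_s(w)$ splits along $V_s\oplus V_s^\perp$. By
Lemma~\ref{lem:gf}(ii) and \eqref{eq:restrict}, its nullity is
$\dim\ker(\Psi^k-1)$, while its nullity on $V_s$ is $\dim\ker(\Psi-1)$.
These numbers are equal, because $1+\Psi+\cdots+\Psi^{k-1}$ is invertible
for admissible $k$. The Hessian is thus non-degenerate on $V_s^\perp$. Now
Lemma~\ref{lem:shift} bounds the dimension of the local homology of $F'$ at
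$[\iota_s(w)]$ independently of $k$ and $\F$.
\end{proof}

\section{Proof of the main theorem}\label{se:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first combine the estimates for an arbitrary tame tuple $\bsigma$. Let
$\eta>0$ be the smallest length of a connected component of its set of
regular numbers. Let $B$ be given by Proposition~\ref{prop:bounded}.
Neither constant depends on the field. Suppose that $\tau(\bsigma,\cdot)$
is not identically zero over $\F_p$, and that a power $k$ of $p$ is
admissible for $\bsigma$. Then $\tau(\bsigma,\cdot)\ge1$ on an open
interval of length $\eta$. Proposition~\ref{prop:smith} gives
$\tau(\bsigma^k,t)\ge k\eta-1$ for every $t$ that is regular for
$\bsigma^k$. Applying Proposition~\ref{prop:upper} to $\bsigma^k$, we get
\begin{equation}\label{eq:final}
  k\eta-1\le2(d+1)N(\bsigma^k;\F_p)\le2(d+1)B .
\end{equation}

Now let $\varphi$ be as in the theorem. We may assume that $\fix(\varphi)$
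is finite and, since dimensions depend only on the characteristic, that
$\F$ is a prime field. Take $\bsigma:=(\bsigma_0,\rho(\varepsilon))$ with
$\varepsilon$ small, so that $\Phi_{\bsigma^k}=\rho(k\varepsilon)\Phi^k$.
For $\varepsilon$ outside a countable set, $\bsigma^k$ is tame whenever
$\fix(\varphi^k)$ is finite. By Lemma~\ref{lem:count},
$N(\bsigma;\F)=N(\varphi;\F)>|\bq|$.

Suppose that $\F=\Q$. The pairs in \eqref{eq:morse} have finitely generated
integral homology. So $N(\bsigma;\F_p)\ge N(\bsigma;\Q)>|\bq|$ for every
prime $p$ that divides no weight. By Proposition~\ref{prop:lower},
$\tau(\bsigma,\cdot)$ is not identically zero over $\F_p$. For large $p$,
inequality \eqref{eq:final} fails with $k=p$, so $p$ is not admissible. But
a large prime $p$ divides no weight and satisfies $\lambda^p\neq1$ for all
$\lambda\in\Lambda(\bsigma)\setminus\{1\}$. Hence
$\fix(\varphi^p)\neq\fix(\varphi)$, which is (i). The points obtained have
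minimal period $p$, so there are infinitely many of them.

Suppose that $\F=\F_p$ and that (ii) fails. Then there is a power $k_0$ of
$p$ such that $\fix(\varphi^{k_0})$ is finite and contains every periodic
point whose period is a power of $p$. By \eqref{eq:eigen}, after increasing
$k_0$ we may assume that $\Lambda(\bsigma^{k_0})$ contains no root of unity
of order $p^j$ with $j\ge1$. Every power of $p$ is then admissible for
$\bsigma^{k_0}$. By Proposition~\ref{prop:lower}, $\tau(\bsigma,s)>0$ for
all $s$ in some open interval. Choose such an $s$ with $k_0s$ regular for
$\bsigma^{k_0}$. Proposition~\ref{prop:smith} gives
$\tau(\bsigma^{k_0},k_0s)>0$. So \eqref{eq:final}, written for the tuple
$\bsigma^{k_0}$ and its constants, holds for every power $k$ of $p$. This
is impossible.
\end{proof}

\appendix

\section{Properties of local homology}\label{se:local}

Let $h$ be a smooth function with an isolated critical point $w$, and write
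$\lochom_*(h;w):=H_*(\{h\le h(w)\},\{h\le h(w)\}\setminus w)$. We use three
classical facts \cite{GM69}, \cite[Chapter~I]{Cha93},
\cite[Chapter~III]{Bre72}.
\begin{enumerate}[(a)]
\item The dimension of $\lochom_*(h;w)$ is bounded independently of the
field, by the number of critical points of a local Morse perturbation.
\item If $Q$ is a non-degenerate quadratic form, then $\lochom_*(Q;0)$ has
dimension one, and there is a natural isomorphism
$\lochom_*(h\oplus Q;(w,0))\simeq\lochom_*(h;w)\otimes\lochom_*(Q;0)$.
\item If a finite group $\Gamma$, of order invertible in $\F$, fixes $w$
and preserves $h$, then the local homology in the quotient by $\Gamma$ is
$\lochom_*(h;w)^\Gamma$.
\end{enumerate}

\begin{lem}\label{lem:shift}
Let $\bsigma$ be a tuple of any length with $\fix(\bsigma)$ finite, and let
$w\neq0$ be a critical point of $F:=F_{\bsigma,t}$. Let $F'$ be a conical
function on $V\oplus V'$ that extends $F$ and is smooth near $w$. Assume
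that $\nabla F'$ is tangent to $V$ along $V$, and that the Hessian of $F'$
at $w$ is non-degenerate on $V'$. Then $\dim\lochom_*(F';[w])$ is bounded
independently of $V'$, $F'$ and $\F$. If $F'=F\oplus Q$ with $Q$ a
quadratic form, this dimension equals $\dim\lochom_*(F;[w])$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the isotropy group of $w$. Let $D\subset V$ be the affine
subspace through $w$ orthogonal to its $(\R_+^*\times S^1)$-orbit. Near
$[w]$, the space $\PP(V\oplus V')$ is $(D\times V')/\Gamma$.

By Lemma~\ref{lem:gf}(iii), $\partial_tF_{\bsigma,t}(w)<0$. So the equation
$F_{\bsigma,\action(v)}(v)=0$ defines a smooth function $\action$ near $w$,
constant along orbits, with $\action(w)=t$. Moreover
$F=\mu\cdot(\action-t)$ with $\mu$ smooth and positive. A critical point
$v$ of $\action|_D$ is a critical point of $F_{\bsigma,\action(v)}$. Since
$\fix(\bsigma)$ is finite, $w$ is an isolated critical point of
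$\action|_D$.

The Morse lemma with parameters gives $\Gamma$-equivariant local
coordinates $(v,\xi)$ on $D\times V'$ in which $F'=F(v)+Q(\xi)$, with $Q$
a non-degenerate quadratic form. After rescaling $\xi$ by $\sqrt{\mu(v)}$,
the set $\{F'\le0\}$ becomes $\{\action(v)+Q(\xi)\le t\}$. By (b) and (c),
\begin{equation}\label{eq:slice}
  \lochom_*(F';[w])\simeq
  \big(\lochom_*(\action|_D;w)\otimes\lochom_*(Q;0)\big)^\Gamma ,
\end{equation}
and (a) gives the bound. If $F'=F\oplus Q$, then $Q$ is invariant under the
connected group $S^1$. So $\Gamma$ acts trivially on $\lochom_*(Q;0)$, and
the dimension is the same as for $V'=0$.
\end{proof}

\begin{rem}
At a non-degenerate fixed point, $\lochom_*(\action|_D;w)$ is a line on
which $\Gamma$ acts by an orientation sign. By \eqref{eq:slice}, each
action value contributes $1$ to $N(\varphi;\F)$ if this sign is trivial,
and $0$ otherwise. A non-degenerate fixed point of odd order $m$ therefore
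contributes $m$. For even order, the signs must be checked before
$N(\varphi;\F)$ is identified with the weighted number of fixed points
considered in \cite{All23}. We make no claim about that identification,
and Theorem~\ref{thm:main} does not depend on it.
\end{rem}

\begin{lem}\label{lem:morse}
Let $\bsigma$ be tame, and let the action value $c\in(a,b)$ be the only
non-regular number in $[a,b]$. Then
$H_*(Z_b,Z_a)\simeq\bigoplus_\zeta\lochom_*(F_c;\zeta)$.
\end{lem}

\begin{proof}
We have $\partial_tF_t<0$ outside $\{x=0\}$, and we first make this
inequality strict everywhere. By Lemma~\ref{lem:gf}(iii), there is a
conical function $\chi\ge0$ that is positive on $\{x=0\}\setminus0$ and
vanishes near the non-zero critical points of $F_c$. Put
$F'_t:=F_t-\theta(t-c)\chi$. For small $\theta>0$ and $t\in[a,b]$,
compactness of the sphere shows that $F_t'$ and $F_t$ have the same
critical points. Also $F'_c=F_c$. By Lemma~\ref{lem:isotopy}, the
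inclusions $Z(F'_a)\subset Z_a$ and $Z_b\subset Z(F'_b)$ are homotopy
equivalences. So we may replace $F_t$ with $F'_t$.

Now $\partial_tF'_t<0$ on the unit sphere. The equation
$F'_{\action(w)}(w)=0$ defines an invariant $C^{1,1}$ function $\action$
near the compact set $\{F'_b\le0\le F'_a\}$ of the sphere. There
$F'_t\le0$ is equivalent to $\action\le t$. The critical set of $\action$
consists of finitely many orbits, all at level $c$. Let $\Sigma$ be its
finite image in $\PP(V)$. The gradient flow of $\action$ descends to
$\PP(V)$. By the deformation lemmas of Morse theory
\cite[Chapter~I]{Cha93}, it deformation retracts $Z(F'_b)$ onto $Z_c$, and
$Z_c\setminus\Sigma$ onto $Z(F'_a)$. Excision in the pair
$(Z_c,Z_c\setminus\Sigma)$ concludes the proof.
\end{proof}

\begin{lem}\label{lem:count}
If the tuple $\bsigma:=(\bsigma_0,\rho(\varepsilon))$ is tame, then
$N(\bsigma;\F)$ equals the count $N(\varphi;\F)$ of \eqref{eq:N}.
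\end{lem}

\begin{proof}
We first show that a block of rotations can be absorbed into the twist. Let
$(\bsigma',\bdelta)$ be a tuple of odd length, where $\bsigma'$ has length
$L$ and $\bdelta$ consists of rotations with product $\rho(-t)$. Assume
that $F_{\bsigma',t}$ is defined. We claim that, up to an equivariant
linear change of variables,
\begin{equation}\label{eq:absorb}
  F_{(\bsigma',\bdelta),0}=F_{\bsigma',t}\oplus Q
\end{equation}
with $Q$ a non-degenerate invariant quadratic form.

Indeed, the left-hand side is $\sum_{l\le L}f_l(w_l)+\widetilde Q(w,w')$,
where $w'$ denotes the variables of $\bdelta$ and $\widetilde Q$ is
quadratic. By Lemma~\ref{lem:gf}(i), the equation
$\nabla_{w'}\widetilde Q=0$ says that the $z_l$ with $l>L$ follow the
rotations of $\bdelta$ back to $z_1$. Its solutions are freely parametrized
by $z=(z_1,\ldots,z_L)$ and satisfy $z_{L+1}=\rho(t)z_1$, so that
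$w=\frac12(z+U_tz)$. As this map is invertible, there is exactly one
solution $w'=Sw$ for each $w$. Hence $Q:=\widetilde Q(0,\cdot)$ is
non-degenerate, and
\[
  \widetilde Q(w,Sw+w')=\widetilde Q(w,Sw)+Q(w').
\]
By \eqref{eq:grad}, the form $w\mapsto\widetilde Q(w,Sw)$ has gradient
$i(U_tz-z)$. It is therefore $\la z,iw\ra$, which proves
\eqref{eq:absorb}.

Now let $t$ be an action value of $\bsigma_0$, and consider the tuple
$(\bsigma_0,\rho(\varepsilon),\rho(-\varepsilon),\bdelta_t)$. Absorbing
$(\rho(-\varepsilon),\bdelta_t)$ gives $F_{\bsigma,t+\varepsilon}$.
Absorbing $(\rho(\varepsilon),\rho(-\varepsilon))$ instead, after a cyclic
relabeling of the variables, gives $F_{(\bsigma_0,\bdelta_t),0}$. By
Lemma~\ref{lem:shift}, the local homologies of these two functions have the
same total dimension. It remains to sum over $t\in[0,1)$ and use the
periodicity of $\nu$.
\end{proof}

\end{document}
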